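# A Lossless Spin-Flip Mirror for an Atom Laser Beam

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a Raman spin-flip mirror for atoms can be made lossless at finite laser power. For a constant magnetic field gradient and any velocity $v_c$, we construct an intensity profile that flips every atom slower than $v_c$ with probability exactly one. No phase modulation is needed. The power is twice the minimum for the single velocity $v_c$, and it does not depend on an error tolerance. The result is exact for uniform motion through the light, and the loss caused by gravity, deceleration and quantized motion is bounded. If the magnetic field and the optical phase may also be shaped, the single-velocity minimum suffices for arbitrarily small loss over any finite band of velocities.

PACS numbers: 03.75.Be, 03.75.Pp, 32.80.Qk

Atom lasers supply coherent matter waves for interferometry and precision measurement [1]. A mirror for such a beam was realized by Bloch, Köhl, Greiner, Hänsch and Esslinger [2]. Two co-propagating Raman beams transfer the falling atoms to a low-field-seeking state, and a magnetic gradient turns them around. The measured reflectivity exceeded 98% at a laser power of 1.2 mW and followed the Landau-Zener law. Under that law the loss vanishes only at infinite power.

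Much has been done to improve such transfer. Inverse engineering makes it exact for one sweep rate [3], and robust and composite pulses cancel errors to a chosen order [4]. The Allen-Eberly pulse [5] keeps the loss below $\delta$ for all slower passages, with an area that grows as $\ln(1/\delta)$. Smooth schedules give nearly exponential error suppression in adiabatic algorithms [6]. Closest to our problem is the work of Martinis and Geller [7]. They ask for a small error at all durations above a threshold, and they find sweeps from optimal window functions in first-order perturbation theory, refined numerically. All these schemes leave a residual error on an interval of sweep rates.

Exact control over a continuum is known from inverse scattering [8]. It underlies selective pulses in magnetic resonance [9], where the variable is the resonance offset, and reflectionless potentials [10]. It does not by itself give a mirror. The reconstructed coupling may change sign, the detuning may cross resonance several times, and the power is not controlled.

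In this Letter we construct a mirror with no loss at any velocity below a threshold. It uses a positive coupling and a single linear crossing, as in Ref. [2], and its power is within a factor of two of a universal lower bound. To our knowledge no such passage has been given before. The new step is to take the scattering data from a random walk, which gives control of both the sign of the coupling and its area.

We use the model of Ref. [2]. Let $z$ be the distance below the resonance surface, and let $F=\mu_BB'/2$ be the magnetic force on the reflected state $|1\rangle$. An atom enters in the field-insensitive state $|0\rangle$ and crosses the light at velocity $v$:

$$
iv\,\frac{d\psi}{dz}=\big[\Omega(z)\sigma_x-\Delta(z)\sigma_z\big]\psi,\qquad \Delta=\frac{Fz}{2\hbar}. \tag{1}
$$

Here $\sigma_z=+1$ on $|0\rangle$. Spontaneous scattering is neglected, and the differential light shift is treated later. The reflectivity $R(v)$ is the probability of leaving in $|1\rangle$.

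When both Raman beams share one spatial mode, $\Omega\ge0$ is proportional to the intensity. At fixed horizontal width the laser power is therefore proportional to $A=\int|\Omega|\,dz$. The angle $\arcsin|\psi_1|$ grows at a rate of at most $|\Omega|/v$. Hence, for any detuning and any complex coupling,

$$
A\ge v\arcsin\sqrt{R(v)}. \tag{2}
$$

Perfect reflection at the velocity $v_c$ requires $A\ge\pi v_c/2$, the value for a $\pi$ pulse.

Our main result is the following. *For every $v_c>0$ and $F>0$ there is an even, continuous, positive profile $\Omega(z)=O(|z|^{-3})$ such that*

$$
A=\pi v_c,\qquad R(v)=1-b(v_c/v)^2\quad\text{for all }v>0, \tag{3}
$$

*where*

$$
b(\lambda)=\begin{cases}(1-|\lambda|)\cos\pi\lambda+\pi^{-1}\sin\pi|\lambda|,&|\lambda|\le1,\\ 0,&|\lambda|\ge1.\end{cases} \tag{4}
$$

*In particular, $R(v)=1$ for all $v\le v_c$.* The profile is given by Eqs. (9), (12) and (17) below.

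To prove this we pass to the adiabatic frame, with the dynamical phase as coordinate [7]. Put $\lambda=v_c/v$ and define $s(z)$ and $\theta(s)$ by

$$
\Omega=v_c\,s'(z)\sin\theta,\qquad \Delta=v_c\,s'(z)\cos\theta . \tag{5}
$$

The angle $\theta$ runs from $\pi$ to $0$. With $\psi=e^{i\theta\sigma_y/2}y$, Eq. (1) becomes the Zakharov-Shabat system

$$
\frac{dy}{ds}=\begin{pmatrix}i\lambda&q\\-q&-i\lambda\end{pmatrix}y,\qquad q=-\frac12\frac{d\theta}{ds}. \tag{6}
$$

We will choose $q$ even and integrable. Let $y_+=e^{i\lambda s}(\alpha,\beta)^T$ be the solution with $(\alpha,\beta)\to(1,0)$ as $s\to+\infty$. It describes an atom that leaves in $|0\rangle$. By symmetry, $y_-(s)=\sigma_xy_+(-s)$ is the solution that enters in $|0\rangle$. Their scalar product is constant, so

$$
1-R=(\bar\alpha\beta+\bar\beta\alpha)^2\big|_{s=0}. \tag{7}
$$

We need the bracket to equal $b(\lambda)$, and we need $0<\theta<\pi/2$ for $s>0$. The second condition gives a positive intensity and a single crossing.

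With the convention $\hat f(\lambda)=\int f(t)e^{2i\lambda t}dt$, the function $b$ is the transform of Bohman's probability density [11],

$$
\rho(t)=\frac{\pi}{2}\,\frac{\cos^2t}{(t^2-\pi^2/4)^2}
=\frac{8}{\pi^3}\prod_{n\ge1}\left[1-\frac{4t^2}{(2n+1)^2\pi^2}\right]^2. \tag{8}
$$

On $[0,1]$ we have $b'=-\pi(1-\lambda)\sin\pi\lambda$. Thus $b$ decreases from 1 to 0, and $b=1-\pi^2\lambda^2/2+O(|\lambda|^3)$.

Consider the random walk with step density $\rho*\rho$. Let $H$ be the law of its first positive value, and let $U=\sum_{n\ge0}H^{*n}$ be the associated renewal measure. Write $a=1-\hat H$, $G_1(u)=\int_u^\infty\rho$ and $G_2(u)=\int_u^\infty\rho*\rho$. We use four standard facts about symmetric walks with a step density [12]:

1. $H$ is a probability density on $(0,\infty)$, and $|a|^2=1-b^2$ on the real axis (Wiener-Hopf factorization).
2. For ${\rm Im}\,\zeta>0$, $\ln[1/a(\zeta)]=\sum_{n\ge1}n^{-1}\int_0^\infty e^{2i\zeta t}\rho^{*2n}(t)\,dt$ (Spitzer-Baxter identity).
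3. $\int G_2\,dU=1$ (duality lemma).
4. $U([x,x+1])\le U([0,1])<\infty$ for all $x$.

The kernel of the construction and its tail are

$$
\kappa(t)=\int\rho(t+u)\,U(du),\qquad M(s)=\int_s^\infty\kappa(t)\,dt. \tag{9}
$$

Clearly $\kappa\ge\rho\ge0$. By fact 4, $\kappa$ and all its derivatives are $O(t^{-3})$ as $t\to+\infty$, and $M=O(s^{-2})$.

The key estimate is $M(0)<1$. Since $M(0)=\int G_1\,dU$, fact 3 gives $1-M(0)=\int(G_2-G_1)\,dU$. Fourier inversion gives

$$
G_2(u)-G_1(u)=\frac1\pi\int_0^1b(1-b)\,\frac{\sin2\lambda u}{\lambda}\,d\lambda .
$$

Insert a factor $e^{-2\nu u}$ and use $\hat U=1/a$ in the upper half-plane. Then

$$
1-M(0)=\lim_{\nu\downarrow0}\frac1\pi\int_0^1b(1-b)\,{\rm Im}\frac1{a(\lambda+i\nu)}\,\frac{d\lambda}{\lambda}. \tag{10}
$$

Each integral in fact 2 equals $(2\pi i)^{-1}\int b^{2n}(x)(x-\zeta)^{-1}dx$. Taking the imaginary part and integrating by parts yields

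$$
\arg\frac1{a(\zeta)}=\sum_{n\ge1}\frac1{2\pi n}\int_0^1\left(-\frac{d\,b^{2n}}{dx}\right)\ln\left|\frac{x+\zeta}{x-\zeta}\right|dx. \tag{11}
$$

For ${\rm Re}\,\zeta>0$ every term is positive, and the first has a positive limit as $\nu\to0$. Since $|\hat H(\zeta)|<1$, the argument is less than $\pi/2$ and $|a|<2$. The integrand of Eq. (10) is therefore nonnegative, with a positive lower limit. Fatou's lemma gives $M(0)<1$.

For $s\ge0$ put $\kappa_s(t)=\kappa(s+t)$ and $(Kf)(t)=\int_0^\infty\kappa(s+t+t')f(t')\,dt'$. On $L^1$, $L^2$ and $L^\infty$ of the half-line, $\|K\|\le M(s)<1$. The Marchenko equations $f_1=-Kf_2$ and $f_2=\kappa_s+Kf_1$ therefore have a unique solution. It is smooth in $s$ and $t$ and is given by a convergent series. We define

$$
f_2=\sum_{j\ge0}(-1)^jK^{2j}\kappa_s,\qquad q(\pm s)=f_2(s,0),\qquad \theta(s)=2\int_s^\infty q. \tag{12}
$$

The series shows that $q=O(|s|^{-3})$.

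We check that this solves Eq. (6). Let $D=(\partial_s-\partial_t)f_2$. Differentiating the Marchenko equations, with one integration by parts, gives

$$
D=K\partial_sf_1,\qquad \partial_sf_1=q\kappa_s-KD .
$$

Uniqueness then gives $\partial_sf_1=qf_2$ and $D=-qf_1$. Hence $\alpha=1+\hat f_1$ and $\beta=\hat f_2$ obey

$$
\partial_s\alpha=q\beta,\qquad \partial_s\beta=-2i\lambda\beta-q\alpha .
$$

They tend to $(1,0)$ as $s\to\infty$, so they are the functions in Eq. (7). In particular $|\alpha|^2+|\beta|^2=1$.

Next we evaluate Eq. (7). Let $W_\pm$ denote the Fourier transforms of real integrable functions supported in $\pm t\ge0$. Apply to both Marchenko equations at $s=0$ the map

$$
E(t)\mapsto E(t)-\int E(t+u)H(u)\,du,\qquad t>0 .
$$

This map sends $\kappa$ to $\rho$. It is injective on $L^1(0,\infty)$. Indeed, an element of its kernel satisfies $E(t)=\int E(t+u)H^{*n}(u)\,du$ for all $n$, and the right side tends to zero in $L^1$ as $n\to\infty$. For $\alpha\in1+W_+$ and $\beta\in W_+$, the Marchenko equations are thus equivalent to

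$$
\bar a\alpha+b\bar\beta\in1+W_-,\qquad \bar a\beta-b\bar\alpha\in W_- . \tag{13}
$$

Define $\tilde\alpha=a\bar\alpha+b\beta$ and $\tilde\beta=b\alpha-a\bar\beta$. By Eq. (13), $\tilde\alpha\in1+W_+$ and $\tilde\beta\in W_+$. From $|a|^2+b^2=1$ we obtain

$$
\bar a\tilde\alpha+b\bar{\tilde\beta}=\bar\alpha,\qquad \bar a\tilde\beta-b\bar{\tilde\alpha}=-\bar\beta .
$$

So $(\tilde\alpha,\tilde\beta)$ also satisfies Eq. (13), and by uniqueness it equals $(\alpha,\beta)$. It follows that

$$
\bar\alpha\beta+\bar\beta\alpha=\bar\alpha\tilde\beta+\bar\beta\tilde\alpha=b\,(|\alpha|^2+|\beta|^2)=b. \tag{14}
$$

We now show that the intensity is positive. At $\lambda=0$, Eq. (6) gives $\alpha=\cos(\theta/2)$ and $\beta=\sin(\theta/2)$. With $p_n=\int_0^\infty K^n\kappa_s\,dt$ this reads

$$
\sin\frac\theta2=p_0-p_2+p_4-\dots,\qquad \cos\frac\theta2=1-p_1+p_3-\dots
$$

Because $\kappa\ge0$, we have $p_0=M$ and $0\le p_{n+1}\le Mp_n$. Both series alternate with decreasing terms, so

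$$
0<M(1-M^2)\le\sin\frac\theta2\le M,\qquad \cos\frac\theta2\ge1-M^2>0. \tag{15}
$$

Thus $0<\theta<\pi$ for $s\ge0$. At $\lambda=0$, Eq. (14) says $\sin\theta(0)=1$. Hence $\theta(0)=\pi/2$ and $\theta(-s)=\pi-\theta(s)$.

It remains to exclude a second crossing. The product in Eq. (8) shows that $\rho$ decreases on $[0,3\pi/2]$ and that $\rho(t)\ge(8/\pi^3)[1-(1-8/\pi^2)t^2]$ there. Therefore $\int_0^{\pi/2}\rho>0.34$. For $s\ge\pi/2$ this gives $M(s)<0.66$, and Eq. (15) gives $\cos\theta>0.12$.

For $0\le s\le\pi/2$ we prove that $q>0$. The operator $K$ is self-adjoint on $L^2$, and $x/(1+x^2)\le1/2$. Hence

$$
q(s)=\kappa(s)-\big\langle\kappa_s,K(1+K^2)^{-1}\kappa_s\big\rangle\ge\kappa(s)-\tfrac12\sup_{t\ge s}\kappa(t), \tag{16}
$$

where we used $\|\kappa_s\|_2^2\le M\sup\kappa_s$. For $t\ge3\pi/2$, the density $\rho$ lies below the nonincreasing function

$$
d(t)=\frac1{8\pi^3}\min\left\{1,\left(\frac{3\pi}{2t}\right)^4\right\}.
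$$

So $\rho(t')\le\rho(t)+d(t)$ whenever $0\le t\le t'$. Also $U([0,1])\,G_1(1)\le M(0)<1$ and $G_1(1)\ge1/2-8/\pi^3$. Fact 4 now gives

$$
\sup_{t\ge s}\kappa(t)-\kappa(s)\le U([0,1])\sum_{j\ge0}d(j)\le\frac{1+2\pi}{8\pi^3\,(1/2-8/\pi^3)}<0.13 .
$$

Since $\kappa(s)\ge\rho(\pi/2)=1/(2\pi)>0.15$, Eq. (16) yields $q>0$. Therefore $0<\theta<\pi/2$ for all $s>0$.

Equation (5) can now be solved for the physical profile. With $\ell=\sqrt{\hbar v_c/F}$,

$$
\frac{z^2}{4\ell^2}=\int_0^s\cos\theta\,ds',\qquad {\rm sgn}\,z={\rm sgn}\,s,\qquad \Omega(z)=\frac{Fz}{2\hbar}\tan\theta(s). \tag{17}
$$

This profile is even and positive, and it is smooth on each closed half-line. Its central value is $v_c/(2\ell\sqrt{q(0)})$. Since $\theta=O(s^{-2})$ and $s\sim z^2/4\ell^2$, it decays as $O(|z|^{-3})$, so $A$ is finite. Equations (7) and (14) give the reflectivity in Eq. (3).

The power follows from the behavior of very fast atoms. The Dyson series of Eq. (1) and dominated convergence give $v^2R(v)\to(\int\Omega\,dz)^2$ as $v\to\infty$. The expansion of $b$ gives $v^2R(v)\to\pi^2v_c^2$. Since $\Omega>0$, we conclude that $A=\pi v_c$. This completes the proof.

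By the symmetry of the profile, the returning atoms are flipped back to $|0\rangle$ with the same probability. A differential light shift, $\Delta\to\Delta+\eta\Omega$ with $|\eta|\le0.1$, can be absorbed exactly. The bounds above show that $\cos\theta-\eta\sin\theta$ has a single, simple zero. We place that zero at $z=0$ and determine $s(z)$ from $v_cs'(\cos\theta-\eta\sin\theta)=Fz/2\hbar$. Neither $R$ nor $A=v_c\int\sin\theta\,ds$ changes.

Both the crossing and the slowly decaying wings are needed. Let $\Phi(z)=v_c^{-1}\int_0^z\Delta$. The Dyson series for the unflipped amplitude contains only phases $e^{2i\lambda[\Phi(z')-\Phi(z)]}$ with $z'>z$, and it equals 1 at $\lambda=0$. If $\Delta$ has one sign, this amplitude is analytic in a half-plane and continuous up to the real axis. For a Gaussian or compactly supported beam in a linear gradient, it is analytic in a strip about the real axis. In neither case can it vanish on an interval. No Gaussian mirror is lossless on a range of velocities, whatever its power.

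The lower bound $\pi v_c/2$ cannot be raised for general mirrors. *If $\Delta(z)$ and the phase of $\Omega(z)$ are free, then for any $\Lambda>1$ and $\delta>0$ there is a mirror with $A=\pi v_c/2$ and loss below $\delta$ on $[v_c/\Lambda,v_c]$.*

We use the Fourier synthesis idea of ensemble control [13]. By Pólya's criterion, an even, continuous function that is convex on $(0,\infty)$ and falls from 1 to 0 is a characteristic function [12]. This applies to $1/(1+|x|)$. Approximating its probability law by equal point masses gives numbers $\phi_1,\dots,\phi_N$ such that

$$
\frac1N\sum_je^{-2i(\lambda-1)\phi_j}\approx\frac1\lambda \tag{18}
$$

uniformly on $[1,\Lambda]$, to any required accuracy.

Take $N$ resonant light sheets, each of area $\pi v_c/(2nN)$, and give sheet $j$ the phase $2\phi_j$. Choose the detuning between the sheets so that $\Phi=\phi_j$ on sheet $j$, and repeat the pattern $n$ times. In the interaction picture the sheets have the phases appearing in Eq. (18). As $n\to\infty$, the Lie product formula gives, uniformly in $\lambda$, the exponential of the summed generators. By Eq. (18) this is arbitrarily close to $e^{-i\pi\sigma_x/2}$, which proves the claim. This mirror needs many crossings. For the single linear crossing we have not determined the least lossless power within the range $\pi v_c/2\le A\le\pi v_c$.

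Equation (1) neglects gravity, deceleration and the quantization of the motion. Their effect is governed by $\epsilon=\hbar/(mv_c\ell)$. Cut the light off at $|z|=L=X\ell$, and consider the stationary Schrödinger equation with $F>mg$, energy $E=mv^2/2$ and potential

$$
V=(F/2-mg)z+\hbar(\Omega\sigma_x-\Delta\sigma_z).
$$

*For $X=\epsilon^{-1/5}$, $v_c/\Lambda\le v\le v_c$ and small $\epsilon$, the transmitted fraction of the beam is at most $C\epsilon^{8/5}$, where $C$ depends only on $\Lambda$.*

To see this, let $k=\sqrt{2m(E-V)}/\hbar$, which is a positive matrix for $|z|\le L$. Split the wave function $\Psi$ into downward and upward parts,

$$
\chi_\pm=\tfrac12\big(k^{1/2}\Psi\mp ik^{-1/2}\Psi'\big).
$$

The flux is proportional to $|\chi_+|^2-|\chi_-|^2$. The incident beam is $\chi_+=|0\rangle$ at $z=-L$. No atoms enter from below, so $|\chi_-|\le1$ there. Differentiation gives

$$
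\chi_\pm'=\pm ik\chi_\pm+O(\|V'\|/E)\,(|\chi_+|+|\chi_-|).
$$

The total variation of $V/E$, including the two edges, is $O(\epsilon X)$. By Gronwall's inequality, dropping the last term changes $\chi_+(L)$ by $O(\epsilon X)$.

Up to a scalar phase, the remaining equation for $\chi_+$ is Eq. (1) with $v$ replaced by the mean $\bar v(z)$ of the velocities in the two adiabatic states. In Eq. (6) this changes $\lambda$ by $O(\epsilon\sqrt{1+|s|})$. In the interaction picture the propagator then changes by at most a constant times

$$
\epsilon\int|q|\,(1+|s|)^{3/2}ds=O(\epsilon).
$$

The cutoff contributes $\theta(s(L))+2\int_{s(L)}^\infty|q|=O(X^{-4})$. Since $b(\lambda)=0$, the $|0\rangle$ component of $\chi_+(L)$ is $O(\epsilon X+X^{-4})=O(\epsilon^{4/5})$. Its square bounds the transmitted fraction. We have not evaluated $C$.

For comparison, the Allen-Eberly pulse with $\Omega=\Omega_0\,{\rm sech}(z/w)$ and $\Delta=\Omega_0\tanh(z/w)$ has the loss ${\rm sech}^2(A/v)$. It needs $A=5.3\,v_c$ for a loss of $10^{-4}$ and $A=7.6\,v_c$ for $10^{-6}$. Equation (3) gives zero loss at $A=3.14\,v_c$.

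In Ref. [2] the drop of 400 µm and the gradient of 200 G/cm correspond to $v=8.9$ cm/s, $\ell=1.0$ µm and $\epsilon=0.008$. In the Landau-Zener model used there, 98% reflectivity requires a peak coupling of at least $0.79\,v/\ell$. With the waist of 27 µm this means $A>26\,v$. At the same horizontal waist and Raman detuning, Eq. (3) thus corresponds to less than 0.15 mW in place of 1.2 mW. Alternatively, 1.2 mW would serve all dropping heights up to about 3 cm.

A tighter Gaussian focus would recover part of this saving, but it could not remove the loss. The price of the new mirror is that the intensity must be shaped and aligned on the scale $\ell$. A profile error $\delta\Omega$ changes the unflipped amplitude by at most $\int|\delta\Omega|\,dz/v$. A weaker gradient increases $\ell$ at no cost in power.

Such a mirror could serve atomic fountains and resonators, where losses accumulate over many reflections and the arrival velocity varies. The construction applies to any two-level passage that obeys Eq. (1), including gradient spin flippers for polychromatic neutron beams.

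In conclusion, a spin-flip mirror need not trade reflectivity against laser power. In the model used to describe the first such mirror, one positive intensity profile reflects all atoms below a chosen velocity with certainty, at twice the power of a $\pi$ pulse for the fastest of them.

---

[1] N. P. Robins, P. A. Altin, J. E. Debs, and J. D. Close, Phys. Rep. **529**, 265 (2013).

[2] I. Bloch, M. Köhl, M. Greiner, T. W. Hänsch, and T. Esslinger, Phys. Rev. Lett. **87**, 030401 (2001); arXiv:cond-mat/0012398.

[3] D. A. Garanin and R. Schilling, arXiv:cond-mat/0202314; E. Barnes, arXiv:1212.3334.

[4] A. Ruschhaupt, X. Chen, D. Alonso, and J. G. Muga, arXiv:1206.1691; L. Van Damme, Q. Ansel, S. J. Glaser, and D. Sugny, arXiv:1704.07653; G. T. Genov, M. Hain, N. V. Vitanov, and T. Halfmann, arXiv:2002.08321.

[5] L. Allen and J. H. Eberly, *Optical Resonance and Two-Level Atoms* (Wiley, New York, 1975).

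[6] A. T. Rezakhani, A. K. Pimachev, and D. A. Lidar, arXiv:1008.0863; A. Schmidhuber and S. Lloyd, arXiv:2605.22770.

[7] J. M. Martinis and M. R. Geller, Phys. Rev. A **90**, 022307 (2014); arXiv:1402.5467.

[8] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **34**, 62 (1972). The Marchenko method is classical. Taking $a$ without zeros in a half-plane and pairing real data with a symmetric potential are also used in quantum signal processing; see M. Alexis, G. Mnatsakanyan, and C. Thiele, Rev. Mat. Complut. **37**, 655 (2024).

[9] D. E. Rourke and P. G. Morris, Phys. Rev. A **46**, 3631 (1992); C. L. Epstein, J. Magn. Reson. **167**, 185 (2004); J. F. Magland, arXiv:0903.4363.

[10] I. Kay and H. E. Moses, J. Appl. Phys. **27**, 1503 (1956); A. Bhattacharjee, arXiv:2607.10475.

[11] H. Bohman, Ark. Mat. **4**, 99 (1960).

[12] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, New York, 1971), Chaps. XI, XII, XV and XVIII.

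[13] J.-S. Li and N. Khaneja, Phys. Rev. A **73**, 030302 (2006); B. Pryor and N. Khaneja, J. Chem. Phys. **125**, 194111 (2006).
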